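\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CE}{C_{\mathrm{CSI\text{-}E}}}
\newcommand{\CN}{C_{\mathrm{NCSI\text{-}E}}}
\newcommand{\RE}{\mathcal{C}_{\mathrm{CSI\text{-}E}}}
\newcommand{\qedbox}{\hfill$\square$}

\begin{document}

\title{Wiretap Channels with Causal State Information:\\ The Capacity Region of Less Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wiretap channel whose state is revealed causally to the encoder alone, under strong secrecy. We prove an inner bound on the region of secret-message and secret-key rates in which the encoder gives the decoder a partial description of the state (Theorem~\ref{th:main}). It contains the bounds of Chia and El Gamal, Fujita, and Han and Sasaki, and can exceed them by an arbitrarily large factor. A matching converse determines the capacity region of degraded and, more generally, less noisy channels (Theorem~\ref{th:cap}). Two examples show that neither the less noisy hypothesis nor causality can be dropped. For a more capable channel, a causal code beats every finite-letter extension of the best known \emph{non-causal} inner bound (Theorem~\ref{th:mc}). For a physically degraded channel with non-causal state information, the Chen--Vinck rate is strictly below capacity (Theorem~\ref{th:nc}).
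\end{abstract}

\begin{IEEEkeywords}
wiretap channel, causal state information, secrecy capacity, secret key, less noisy channel, strong secrecy
\end{IEEEkeywords}

\section{Introduction}

This paper concerns the wiretap channel (WC) with channel state information (CSI) given causally to the sender, Alice. She must reach the receiver, Bob, while keeping the eavesdropper, Eve, ignorant. Without a state, the secrecy capacity is due to Wyner \cite{wyner} and to Csisz\'ar and K\"orner \cite{ck78}. With \emph{non-causal} CSI, Chen and Vinck \cite{chen} gave a lower bound for messages, and Khisti, Diggavi and Wornell \cite{khisti} gave one for keys. These were improved by Prabhakaran \emph{et al.} \cite{prab}, Goldfeld \emph{et al.} \cite{gcp} and Bunin \emph{et al.} \cite{bunin}. The last of these regions is the best known.

The state is a source of secret key. To share this key, however, Alice must tell Bob about the state over the channel that also carries the message. The problem is to decide how much to tell him.

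For \emph{causal} CSI, Chia and El Gamal \cite{chia} treated the case where Bob also sees the state, and Fujita \cite{fujita} treated degraded channels where only Alice does. Han and Sasaki \cite[Theorem 1]{hs1} proved a strong secrecy lower bound for arbitrary channels with CSI at Alice only. Their extension to message-key pairs \cite{hs2} is, to our knowledge, the best bound stated for this model. In each of these bounds Bob either recovers the entire state sequence or draws no key from it. Even for degraded channels, the upper and lower bounds of \cite[Theorem 2]{hs1} do not meet.

We close this gap. The optimal code sends a lossy description of the state, and the converse uses causality to fit the reliability and secrecy constraints to the same auxiliary variables. We also show that the resulting bound is \emph{not} the capacity of every WC.

The paper is organized as follows.

Section~\ref{sec:problem} states the problem and the inner bound, and Section~\ref{sec:proof} proves it.

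Section~\ref{sec:cap} gives the capacity region of less noisy channels, a closed-form example, a criterion for positive capacity of an arbitrary WC, and the two counterexamples.

Section~\ref{sec:compare} compares the results and methods with earlier work, and Section~\ref{sec:conc} lists what remains open.

\section{Problem Statement and the Result}\label{sec:problem}

A WC consists of an i.i.d.\ state with law $p(s)>0$ and a memoryless channel $p(y,z|x,s)$, where Bob observes $Y$ and Eve observes $Z$. All alphabets are finite. Logarithms are to base 2 unless stated otherwise, $h(\cdot)$ is the binary entropy function, and $[t]^+=\max(t,0)$. We write $AB$ for $(A,B)$ and use boldface for sequences of length $n$.

A causal code of length $n$ has a uniform message $M\in\mathcal M$ and local randomness $\Omega$, with $M,\Omega,S^n$ independent. It consists of

(i) an encoder $X_i=f_i(M,\Omega,S^i)$, $i\in[1:n]$;

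(ii) a key $K=\kappa(M,\Omega,S^n)\in\mathcal K$;

(iii) a decoder that maps $Y^n$ to $(\hat M,\hat K)$.

\noindent A pair $(R_M,R_K)\ge0$ is achievable if there are codes with $\log|\mathcal M|\ge nR_M-o(n)$ and $\log|\mathcal K|\ge nR_K-o(n)$ such that
\[
\Pr\{\hat M\hat K\ne MK\}\to0,\qquad
\mathsf S(MK|Z^n):=\log(|\mathcal M||\mathcal K|)-H(MK|Z^n)\to0 .
\]
For a trivial key the second condition is strong secrecy, $I(M;Z^n)\to0$. The closed set of achievable pairs is $\RE$, and its largest $R_M$ is the secrecy capacity $\CE$. If $X_i$ may depend on all of $S^n$, the secrecy capacity is written $\CN$.

Let $C_0=\max I(U;Y)$, over $U$ independent of $S$ and $X=f(U,S)$. This is Bob's capacity without secrecy \cite{shannon}. If $C_0=0$, no message can be sent.

We use two pairs of finite auxiliary variables. The pair $U=U_0U_1$ is chosen before the state is seen, and the pair $T=T_0T_1$ is chosen afterwards. Their joint law has the form
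\begin{equation}\label{eq:law}
p(u)\,p(s)\,p(x|u,s)\,p(t|u,s,x)\,p(y,z|x,s).
\end{equation}
Put $W=U_0T_0$ and $V=UT$. Let $\mathcal R(p)$ be the set of nonnegative pairs with
\begin{align}
R_M&\le I(V;Y)-I(T;SX|U),\label{eq:r1}\\
R_M+R_K&\le I(V;Y|W)-I(V;Z|W)-\bigl[I(T_0;U_1SX|U_0)-I(W;Y)\bigr]^+ .\label{eq:r2}
\end{align}

\begin{theorem}\label{th:main}
For every WC with $C_0>0$ and every law (\ref{eq:law}), $\mathcal R(p)\subset\RE$. In particular, $\CE$ is at least the supremum over (\ref{eq:law}) of the smaller of the right-hand sides of (\ref{eq:r1}) and (\ref{eq:r2}).
\end{theorem}

The term $I(T;SX|U)$ is the price of the description. The inner layer $W$ is conceded to Eve. The bracket in (\ref{eq:r2}) is the part of its price that must be paid from the secret layer.

\begin{remark}\label{rem:bunin}
The non-causal inner bound of Bunin \emph{et al.} \cite{bunin}, which we call $\mathcal B$, consists of the nonnegative pairs with
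\begin{align}
R_M&\le I(V;Y)-I(V;S),\label{eq:b1}\\
R_M+R_K&\le I(V;Y|W)-I(V;Z|W)-[I(W;S)-I(W;Y)]^+\label{eq:b2}
\end{align}
for some $p(v,x|s)$ and some function $W$ of $V$. Under (\ref{eq:law}) we have $I(V;S)\le I(T;SX|U)$ and $I(W;S)\le I(T_0;U_1SX|U_0)$. Hence $\mathcal R(p)\subset\mathcal B$.
\end{remark}

\begin{remark}\label{rem:k}
The proof applies unchanged when $k$ channel uses are regarded as one letter, provided that $p(x^k|u,s^k)$ is causal in $s^k$.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Set
\begin{gather*}
H_0=H(U_0)+H(T_0|USX),\qquad H_1=H(U)+H(T|USX),\\
r_0=\min\{H_0,H(W|Y)\},\qquad r_1=H(V|Y)-r_0\ \ge H(V|WY).
\end{gather*}
Since $H_0=H(W)-I(T_0;U_1SX|U_0)$ and $H_1=H(V)-I(T;SX|U)$, conditions (\ref{eq:r1}) and (\ref{eq:r2}) read
\begin{equation}\label{eq:rates}
r_0+r_1+R_M\le H_1,\qquad r_1+R_M+R_K\le H(V|WZ).
\end{equation}
We may assume $R_M+R_K>0$. After multiplying both rates by a number slightly below 1, we may also assume that the second inequality has slack $\sigma>0$.

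The following lemma says that Alice can causally prescribe about $nH_1$ bits of a hash of $\bV$ without disturbing the statistics of a block. Distances between laws are in total variation.

\begin{lemma}[Causal steering]\label{lem:steer}
For each $\delta>0$ there is $\gamma>0$ such that the following holds for all large $n$. Let $0\le m_0\le m$ be integers with $m_0\le n[H_0-\delta]^+$ and $m\le n[H_1-\delta]^+$. Then there exist
\begin{itemize}
\item a map $\beta:\mathcal V^n\to\{0,1\}^m$ whose first $m_0$ bits depend only on $\mathbf w$, and
\item a randomized procedure that takes $C\in\{0,1\}^m$, produces $\mathbf X$ causally from $\mathbf S$, and outputs $\bV$ at the end of the block.
\end{itemize}
If $C$ is uniform and independent of $\mathbf S$, the law of $(C,\bV,\mathbf S,\mathbf X,\bY,\bZ)$ is within $2^{-\gamma n}$ of the law of $(\beta(\bV),\bV,\mathbf S,\mathbf X,\bY,\bZ)$ under the i.i.d.\ extension of (\ref{eq:law}).
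\end{lemma}

\emph{Proof:} See Appendix~\ref{app:steer}.\qedbox

\smallskip
We use blocks $j=0,1,\dots,b$ of length $n$, followed by a short final phase, and write $\bV^j=\bV_0\cdots\bV_j$. Fix $0<\delta<\sigma/8$, and then $b$ so large that
\begin{equation}\label{eq:b}
b\sigma\ge H(V|Y)+7(b+1)\delta+1 .
\end{equation}
Define the lengths
\begin{gather*}
m_0=\lfloor n[r_0-\delta]^+\rfloor,\quad m_1=\lfloor n[r_1-\delta]^+\rfloor,\quad m_2=\lfloor n[R_M-\delta]^+\rfloor,\\
m_K=\lfloor nbR_K\rfloor,\quad m_N=\lceil n(H(V|Y)+6(b+1)\delta)\rceil .
\end{gather*}
By (\ref{eq:rates}), Lemma~\ref{lem:steer} applies with $m=m_0+m_1+m_2$. Below, ``negligible'' means exponentially small in $n$ for fixed $b$ and $\delta$.

\smallskip
\emph{Codebook generation:}

For $j\in[1:b]$, draw a random function $g_j$ of $\mathbf w^{j-1}$ with $m_0$ output bits and a random function $g_j'$ of $\mathbf v^{j-1}$ with $m_1+m_2$ output bits. Draw a random function $g''$ of $\mathbf v^b$ with $m_N+m_K$ output bits. Also draw strings $F_j\in\{0,1\}^{m_0}$ and $G_j\in\{0,1\}^{m_1}$. All function values and strings are independent and uniform, and all are public. We write $g$ for the collection of functions.

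\smallskip
\emph{Encoding scheme:}

The message is $M=M_1\cdots M_b$ with $M_j\in\{0,1\}^{m_2}$. In block 0, Alice generates her variables i.i.d.\ according to (\ref{eq:law}), which can be done causally. In block $j\ge1$ she runs the procedure of Lemma~\ref{lem:steer} with input
\[
C_j=(F_j,G_j,M_j)\oplus\bigl(g_j(\bW^{j-1}),\,g_j'(\bV^{j-1})\bigr).
\]
Finally she computes $(N,K)=g''(\bV^b)$, where $N$ has $m_N$ bits. She sends $N$ in $\lceil2m_N/C_0\rceil$ further channel uses, by a code over Shannon strategies with negligible maximal error probability \cite{shannon,gallager}.

We compare this with an \emph{ideal experiment}. There all $b+1$ blocks are i.i.d.\ according to (\ref{eq:law}) and independent of $g$, and we \emph{define}
\begin{equation}\label{eq:ideal}
(F_j,G_j,M_j)=\beta(\bV_j)\oplus\bigl(g_j(\bW^{j-1}),\,g_j'(\bV^{j-1})\bigr).
\end{equation}
The final phase is the same. In the real experiment, $C_j$ is uniform and independent of $g$ and of everything indexed by earlier blocks. Applying Lemma~\ref{lem:steer} block by block shows that the two joint laws are within $b2^{-\gamma n}$. It therefore suffices to analyze the ideal experiment.

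\smallskip
\emph{Decoding scheme and probability of error:}

Bob first decodes $N$. For each block $i$ he forms the list $\mathcal L_i$ of all $\mathbf v$ with
\[
p(\mathbf v|\bY_i)\ge2^{-n(H(V|Y)+\delta)},\qquad p(\mathbf v|\mathbf w,\bY_i)\ge2^{-n(H(V|WY)+\delta)} .
\]
By the Chernoff bound, $\bV_i\in\mathcal L_i$ except with negligible probability. The list has at most $2^{n(r_0+r_1+\delta)}$ members, and at most $2^{n(r_1+\delta)}$ of them share a given $\mathbf w$. Bob looks for the unique member of $\mathcal L_0\times\dots\times\mathcal L_b$ that reproduces $N$ and, through (\ref{eq:ideal}), all the $F_j$ and $G_j$. From it he computes $M$ and $K$.

Consider a wrong candidate that first differs from $\bV^b$ in block $j$. Let $k\ge j$ be the first block where it differs from $\bW^b$, with $k=b+1$ if there is none. For given $(j,k)$ the number of such candidates is at most
\[
2^{n[(b+1-j)r_1+(b+1-k)r_0+(b+1)\delta]} .
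\]
Each must match $G_i$ for $i>j$, $F_i$ for $i>k$, and $N$. These tests evaluate independent random functions at arguments different from the true ones. Hence a candidate passes with probability at most $2^{-(b-j)m_1-[b-k]^+m_0-m_N}$. For large $n$ we have $m_0\ge n(r_0-2\delta)$ and $m_1\ge n(r_1-2\delta)$, so the product of the two bounds is at most
\[
2^{n[r_0+r_1+(5b+1)\delta]-m_N}\le2^{-n\delta}.
\]
Summing over $(j,k)$ shows that the error probability is negligible.

\smallskip
\emph{Information leakage:}

Give Eve $E=\bW^b\bZ^b$. Put $\mu=m_1+m_2$ and $\theta=H(V|WZ)-\delta$. The string
\[
\Xi=(G_1,M_1,\dots,G_b,M_b,N,K)
\]
has length $\Lambda=b\mu+m_N+m_K$. The slack $\sigma$ and (\ref{eq:b}) give
\begin{equation}\label{eq:slack}
\mu-n\theta\le-n\delta,\qquad\Lambda-n(b+1)\theta\le1-n .
\end{equation}

Fix a value of $E$. The conditional law of $\bV^b$ is a product over blocks. From each factor delete the sequences of probability greater than $2^{-n\theta}$. Call the resulting product measure $\tilde P$ and its mass $\tilde p$. The average of $1-\tilde p$ over $E$ is negligible, again by the Chernoff bound.

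Under $\tilde P\times\tilde P$, the pairs that agree in blocks $0,\dots,j-1$ have measure at most $2^{-nj\theta}$. A pair that first differs in block $j$ gives the same $\Xi$ with probability at most $2^{j\mu-\Lambda}$ over $g$, because of $g'_{j+1},\dots,g'_b$ and $g''$. Writing $\tilde P_\Xi$ for the image of $\tilde P$, we obtain
\[
2^{\Lambda}\,\Ex_g\sum_\xi\tilde P_\Xi(\xi)^2\le\tilde p^{\,2}+\sum_{j=1}^b2^{j(\mu-n\theta)}+2^{\Lambda-n(b+1)\theta}.
\]
The three terms come from $j=0$, from $1\le j\le b$, and from identical pairs. By the Cauchy--Schwarz inequality and (\ref{eq:slack}),
\[
\Ex_g\sum_\xi\bigl|\tilde P_\Xi(\xi)-\tilde p\,2^{-\Lambda}\bigr|\le\bigl(b2^{-n\delta}+2^{1-n}\bigr)^{1/2}.
\]
So, up to a negligible distance, $\Xi$ is uniform and independent of $(g,E)$.

Each $F_j$ is a function of $(g,E)$, and Eve's outputs in the final phase depend on the other variables only through $N$. Thus, up to a negligible distance, $MK$ is uniform and independent of the codebook and of all of Eve's outputs.

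Return to the real experiment, where $M$ is independent of the codebook. We can fix a codebook for which both the error probability and this distance, say $\Delta$, are negligible. By continuity of entropy, the security index is at most $\Delta\log(|\mathcal M||\mathcal K|)+h(\Delta)$, which tends to 0.

The code carries $bm_2$ message bits and $m_K$ key bits in $n(b+1)+\lceil2m_N/C_0\rceil$ channel uses. Letting $n\to\infty$, then $b\to\infty$, then $\delta\to0$ gives the rates $(R_M,R_K)$.\qedbox

\begin{remark}
The security index is the average over $m$ of $D(P_{KZ^n|M=m}\|Q_K\times P_{Z^n})$, with $Q_K$ uniform. Discarding half of the messages makes this divergence and the error probability small for every $m$. Hence the theorem also holds under the semantic security criterion of \cite{bunin,hs2}.
\end{remark}

\section{Secrecy Capacity Results}\label{sec:cap}

We call a WC \emph{less noisy} if $I(A;Y)\ge I(A;Z)$ for every law $p(a,x,s)$, with arbitrary $s$-marginal. This includes all physically or stochastically degraded WCs. If the inequality is required only for $A=XS$, the WC is \emph{more capable}.

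\begin{theorem}\label{th:cap}
For a less noisy WC with $C_0>0$, the region $\RE$ is the set of nonnegative pairs satisfying
\begin{align}
R_M&\le I(UT;Y)-I(T;S|U),\label{eq:c1}\\
R_M+R_K&\le I(UT;Y)-I(UT;Z)\label{eq:c2}
\end{align}
for some $p(u)p(s)p(t|u,s)$ and $X=f(U,S)$. One may take $|\mathcal U|\le|\mathcal S|(|\mathcal X|-1)+3$ and $|\mathcal T|\le|\mathcal S|+2$. In particular,
\begin{equation}\label{eq:cap}
\CE=\max\min\bigl\{I(UT;Y)-I(T;S|U),\ I(UT;Y)-I(UT;Z)\bigr\}.
\end{equation}
\end{theorem}

Formula (\ref{eq:cap}) also holds when $C_0=0$, since its first term is at most $I(U;Y)$.

\smallskip
\emph{Proof (Achievability):} Take $U_0$ and $T_0$ constant in Theorem~\ref{th:main}.

\smallskip
\emph{Proof (Converse):} Subscripts now denote time. We use the Csisz\'ar sum identity in the form
\begin{equation}\label{eq:sum}
H(B^n|A)-H(D^n|A)=\sum_{i=1}^n\bigl[H(B_i|AD^{i-1}B_{i+1}^n)-H(D_i|AD^{i-1}B_{i+1}^n)\bigr].
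\end{equation}
It holds because the $i$th term equals $H(D^{i-1}B_i^n|A)-H(D^iB_{i+1}^n|A)$.

Take a sequence of codes achieving $(R_M,R_K)$. There are finitely many deterministic encoders of each length, so we may take $\Omega$ finite. Define
\[
U_i=M\Omega S^{i-1},\qquad T_i=KY_{i+1}^n,\qquad V_i=U_iT_i .
\]
Then $U_i$ is independent of $S_i$, the input $X_i$ is a function of $U_iS_i$, and $T_i\to U_iS_i\to Y_iZ_i$ is a Markov chain.

Apply (\ref{eq:sum}) to $Y^n$ and $S^n$ with $A=M\Omega K$. Since $S^n$ is i.i.d.\ and independent of $M\Omega$,
\begin{align}
\sum_i\bigl[I(V_i;Y_i)-I(T_i;S_i|U_i)\bigr]
&\ge I(M\Omega K;Y^n)-I(M\Omega K;S^n)\nonumber\\
&\ge I(M;Y^n)+I(K;Y^n|M\Omega)-H(K|M\Omega)\nonumber\\
&\ge I(M;Y^n)-H(K|Y^n)\ \ge\ nR_M-o(n),\label{eq:conv1}
\end{align}
where the last step is Fano's inequality.

For the sum rate, write $\Phi_i(A|B)=I(A;Y_i|B)-I(A;Z_i|B)$ and $W_i=Z^{i-1}Y_{i+1}^n$. Secrecy, Fano's inequality and two applications of (\ref{eq:sum}) give
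\begin{equation}\label{eq:conv2}
n(R_M+R_K)-o(n)\le I(MK;Y^n)-I(MK;Z^n)=\sum_i\Phi_i(MK|W_i).
\end{equation}
As the WC is less noisy, $\Phi_i(A|B)\ge0$ whenever $AB\to X_iS_i\to Y_iZ_i$. Therefore
\begin{align*}
\Phi_i(MK|W_i)&\le\Phi_i(W_i)+\Phi_i(MK|W_i)+\Phi_i(\Omega S^{i-1}|MKW_i)\\
&=\Phi_i(V_iZ^{i-1})\ =\ \Phi_i(V_i).
\end{align*}
The last equality uses causality. Indeed, $U_i$ determines $X^{i-1}S^{i-1}$, so $Z^{i-1}$ is obtained from $U_i$ by channel noise that is independent of $V_iY_iZ_i$.

Let $J$ be uniform on $[1:n]$ and independent of everything else. Put $U=JU_J$, $T=T_J$ and $XSYZ=X_JS_JY_JZ_J$. Then $U$ is independent of $S$, and $I(J;Y)\ge I(J;Z)\ge0$. Hence (\ref{eq:conv1}) and (\ref{eq:conv2}) give (\ref{eq:c1}) and (\ref{eq:c2}) up to $o(1)$.

The right-hand sides depend only on $p(x,s)$ and on the two quantities $H(S|UT)-H(Y|UT)$ and $H(Z|UT)-H(Y|UT)$. For each $u$, Carath\'eodory's theorem reduces $T$ to $|\mathcal S|+2$ values while preserving $p(s|u)=p(s)$ and the contributions of $u$ to these quantities. A second application, which reweights the values of $U$, preserves $p(x|s)$ and both quantities with $|\mathcal S|(|\mathcal X|-1)+3$ values. By compactness we may let $n\to\infty$.\qedbox

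\smallskip
As an example, consider a noisy memory with stuck cells. The state is $0$, $1$ or $*$, with probabilities $\rho/2$, $\rho/2$ and $1-\rho$, where $0<\rho<1$. The cell stores the bit $X$ if $S=*$, and stores $S$ otherwise. Bob reads it through a binary symmetric channel with crossover probability $\psi<1/2$. Eve sees $Y$ through an erasure channel with erasure probability $\epsilon$. Write $\psi\star d=\psi(1-d)+(1-\psi)d$.

\begin{corollary}\label{cor:stuck}
For this WC, $\RE$ is the union over $0\le d\le\rho/2$ of the nonnegative pairs with
\[
R_M\le1-h(\psi\star d)-h(\rho/2)+h(d),\qquad R_M+R_K\le\epsilon\,\bigl(1-h(\psi\star d)\bigr).
\]
For $\psi=0$, this gives $\CE=\min\{1-h(\rho/2),\epsilon\}$.
\end{corollary}

\emph{Proof:} Let $D$ indicate that the stored bit differs from $f(U,*)$. Then $D$ is a Bernoulli$(\rho/2)$ function of $US$ and is independent of $U$. Define $d\le\rho/2$ by $h(d)=H(D|UT)$. We have $I(T;S|U)\ge h(\rho/2)-h(d)$. Mrs.\ Gerber's lemma \cite{egk} gives $H(Y|UT)\ge h(\psi\star d)$, so $I(UT;Y)\le1-h(\psi\star d)$. The right-hand side of (\ref{eq:c2}) is $\epsilon I(UT;Y)$.

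Equality holds throughout when $X=U$ is uniform and $T$ is drawn from $D$ so that $D\oplus T$ is Bernoulli$(d)$ and independent of $T$.\qedbox

\smallskip
Theorem~\ref{th:main} also decides when secret communication is possible over an arbitrary WC.

\begin{corollary}\label{cor:pos}
For any WC, $\CE>0$ if and only if $C_0>0$ and $I(A;Y)>I(A;Z)$ for some law $p'(a,x,s)$.
\end{corollary}

\emph{Proof:} Necessity follows from $\CE\le C_0$ and from (\ref{eq:conv2}), which holds for every WC.

For sufficiency, recall that $p(s)>0$. Hence some $p(s)p(x|s)$ is a mixture of $p'(x,s)$, with positive weight, and another law. Let $T_0$ name the component, let $T_1$ equal $A$ in the first component and a constant in the second, and let $U$ be constant. Then $\Phi:=I(V;Y|W)-I(V;Z|W)>0$.

Use this choice with probability $\tau$. Otherwise let $U_0$ attain $C_0$, with $U_1$ and $T$ constant. Record the choice in $U_0$. For small $\tau>0$, the right-hand side of (\ref{eq:r1}) is positive, the bracket in (\ref{eq:r2}) vanishes, and the right-hand side of (\ref{eq:r2}) equals $\tau\Phi$.\qedbox

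\smallskip
It is natural to ask whether Theorem~\ref{th:main} is always tight. It is not, even for more capable channels. Let $B_k$ be $1/k$ times the supremum of $R_M$ over the region $\mathcal B$ of the $k$-fold product channel. By Remark~\ref{rem:bunin}, $B_k$ dominates the $k$-letter form of Theorem~\ref{th:main}.

\begin{theorem}\label{th:mc}
There is a more capable WC with two inputs and five states for which
\[
\CE=\CN=\frac7{16},\qquad B_k\le\frac7{16}-4^{-k-1}\quad\text{for every }k\ge1 .
\]
In particular, $B_1\le3/8$.
\end{theorem}

The channel has two kinds of slots, and both receivers see the kind.
\begin{itemize}
\item With probability $3/4$, $S=*$ (a \emph{channel slot}). Bob receives the input bit $X$. Eve receives $X$ or an erasure, each with probability $1/2$.
\item With probability $1/4$, $S$ is a uniform pair of bits (a \emph{source slot}), and the input is ignored. Bob receives one of the two bits, chosen uniformly, together with its position. Eve receives both bits or an erasure, each with probability $1/2$.
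\end{itemize}

\begin{lemma}\label{lem:mc}
This WC is more capable. Moreover, for every $k$ and every $p(w,v,x^k|s^k)$,
\[
L:=I(V;Y^k|W)-I(V;Z^k|W)+\tfrac12\bigl[I(W;Y^k)-I(W;S^k)\bigr]\le k\Bigl(\frac7{16}-4^{-k-1}\Bigr).
\]
\end{lemma}

\emph{Proof:} See Appendix~\ref{app:mc}.\qedbox

\smallskip
\emph{Proof of Theorem~\ref{th:mc}:} Since $[t]^+\ge t/2$, the right-hand side of (\ref{eq:b2}) is at most $L$. This bounds $B_k$. Taking $W$ constant and $V=M$ in the lemma gives $\CN\le7/16$.

For achievability we use Remark~\ref{rem:k}. Let $U_0$ and $T_0$ be constant, let $U_1$ consist of $k$ uniform bits, and let $T_1=S^k$. In a source slot, Alice puts the parity of the pair into a queue. In a channel slot, she sends the oldest waiting parity uncoded, or the current bit of $U_1$ if the queue is empty. Let $Q$ be the sequence of slot kinds. It determines the number $a$ of source slots and the number $t$ of parities sent.

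Given $Q$, Bob's $k$ bits are independent and uniform, so $I(V;Y^k)=H(Q)+k$. Eve gains on average one bit from a pair and half a bit from a fresh input. From a pair and its transmitted parity together she gains $5/4$ bits rather than $3/2$. Thus
\[
I(V;Z^k)=H(Q)+\Ex\bigl[a+(k-a)/2-t/4\bigr],\qquad H(S^k)=H(Q)+k/2 .
\]
The right-hand sides of (\ref{eq:r1}) and (\ref{eq:r2}) are therefore $k/2$ and $3k/8+\Ex t/4$.

The final queue length $a-t$ is distributed as the maximum over $k$ steps of a $\pm1$ random walk that steps up with probability $1/4$. Its mean is at most $\sum_{l\ge1}3^{-l}=1/2$. Hence $\CE\ge7/16-1/(8k)$ for every $k$.\qedbox

\smallskip
Finally we turn to causality. For a degraded WC with non-causal CSI, the analogue of (\ref{eq:cap}) is the Chen--Vinck rate \cite{chen},
\[
\max_{p(v,x|s)}\min\{I(V;Y)-I(V;S),\ I(V;Y)-I(V;Z)\}.
\]
This rate is at most the key rate of \cite{khisti},
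\[
\bar B=\sup\{I(V;Y)-I(V;Z):\ p(v,x|s)\text{ with }I(V;Y)\ge I(V;S)\}.
\]
So is $R_M+R_K$ for every pair in $\mathcal B$, because degradedness gives $I(W;Y)\ge I(W;Z)$.

\begin{theorem}\label{th:nc}
There is a physically degraded WC with $\CN>\bar B$. One symbol of look-ahead suffices to exceed $\bar B$.
\end{theorem}

In this example logarithms are to base $q=2^{12}$, and $\epsilon=1/20$. The state $S=(S^{(1)},S^{(2)},S^{(3)})$ is uniform on $\mathbb F_q^3$, and $X\in\mathbb F_q^3$. At each use the channel independently draws a mode and two uniformly random linear functionals, $\lambda$ on $\mathbb F_q^3$ and $\mu$ on $\mathbb F_q^6$. It reveals these to both receivers, together with the following outputs, where $Y'=(\lambda(X),\mu(X,S))$.
\[
\begin{array}{c|c|c|c}
\text{mode}&\text{probability}&\text{Bob}&\text{Eve}\\\hline
0&1-2\epsilon&Y'&Y'\\
1&\epsilon&S&S^{(1)}S^{(2)}\\
2&\epsilon&XS&XS^{(1)}
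\end{array}
\]
Eve's output is a function of Bob's.

\begin{lemma}\label{lem:nc}
For any $p(v,x|s)$, put $\Delta=H(S|S^{(1)}S^{(2)}V)+H(S|XS^{(1)}V)$. Then
\[
H(S|V)-H(Y'|V\lambda\mu)\le\Delta+\log12 .
\]
\end{lemma}

\emph{Proof:} See Appendix~\ref{app:nc}.\qedbox

\smallskip
\emph{Proof of Theorem~\ref{th:nc}:} For any $p(v,x|s)$,
\[
I(V;Y)-I(V;Z)=\epsilon\bigl[I(V;S|S^{(1)}S^{(2)})+I(V;S|XS^{(1)})\bigr]\le\epsilon(3-\Delta).
\]
Using $H(Y')\le2$, $H(S)=3$, $I(V;X|S)\le3$ and Lemma~\ref{lem:nc}, we also get
\[
I(V;Y)-I(V;S)\le(1-2\epsilon)(\Delta-1+\log12)+3\epsilon .
\]
If the left-hand side is nonnegative, then $\Delta\ge1-\log12-1/6>0.53$. Hence $\bar B\le2.47\epsilon$.

Now group the channel uses in pairs. Let $V=(V_1,V_2)$ be uniform on $\mathbb F_q^6$ and independent of the states, and send
\[
X_1=V_1+S_2,\qquad X_2=V_2+S_1 .
\]
This defines a degraded WC without state, with input $V$. Over it the rate $I(V;Y^2|Z^2)$ is achievable with strong secrecy \cite[Ch.~17]{ckbook}. The vector $X_1S_1X_2S_2$ is uniform. We evaluate this conditional information for fixed modes.

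For modes $(1,0)$, the entropy of $Y^2$ given $Z^2$ is 1. Given also $V$, Eve knows $\lambda(S_1)$ from the second use. This determines $S_1^{(3)}$ except with probability $1/q$. So the information is at least $1-1/q$.

For modes $(2,0)$, the entropy of $Y^2$ given $Z^2$ is 2. Given also $V$, Eve recovers $S_2$ from $X_1$. The second use then gives her two independent uniform functionals of $(S_1^{(2)},S_1^{(3)})$. A uniform $2\times2$ matrix has expected nullity at most $q^{-2}+q^{-1}$. So the information is at least $2-2/q$.

Modes $(0,1)$ and $(0,2)$ are symmetric, and the other mode pairs contribute nonnegative amounts. Per channel use we obtain
\[
\CN\ge3\epsilon(1-2\epsilon)(1-1/q)>2.69\epsilon>\bar B .
\]
This proves the theorem.\qedbox

\section{Comparison with Previous Results}\label{sec:compare}

The bound of \cite[Theorem 1]{hs1} is the maximum, over $p(u)p(x|u,s)$, of the three rates
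\begin{align*}
R_{\text{CSI-0}}&=I(U;Y)-I(U;Z),\\
R_{\text{CSI-1}}&=\min\{I(US;Y)-I(US;Z),\ I(US;Y)-H(S)\},\\
R_{\text{CSI-2}}&=\min\{H(S|UZ)-H(S|UY),\ I(US;Y)-H(S)\},
\end{align*}
which we have rewritten by the chain rule. They follow from Theorem~\ref{th:main} by the respective choices
\[
U_1=U;\qquad U_1=U,\ T_1=S;\qquad U_0=U,\ T_1=S,
\]
with the remaining variables constant. As shown in \cite{hs1}, these rates contain those of \cite{chia} and \cite{fujita}.

The causal bound of \cite{hs2} evaluates (\ref{eq:b1}) and (\ref{eq:b2}) for four classes of auxiliary variables. These are exactly the cases of (\ref{eq:law}) in which each of $T_0,T_1$ is either constant or $S$. In those cases (\ref{eq:r1}) and (\ref{eq:r2}) coincide with (\ref{eq:b1}) and (\ref{eq:b2}).

The improvement is strict. In Corollary~\ref{cor:stuck} take $1/2\le\rho<1$ and $0<\epsilon<1$. Then $H(S)=h(\rho)+\rho>1$, so the right-hand side of (\ref{eq:r1}) is negative whenever $T$ contains $S$. The bounds of \cite{fujita,hs1,hs2}, even with time sharing, therefore give at most $\epsilon C_0$, where $C_0=1-h(\psi\star\rho/2)$. This is the rate at $d=\rho/2$, and any slightly smaller $d$ gives more. For $\psi=0$ and $\epsilon=C_0$, the capacity is $C_0$ while the earlier bounds give at most $C_0^2$. The ratio is unbounded as $\rho\to1$.

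The ideas we have borrowed are the following.
\begin{itemize}
\item Drawing a key from the state in one block for use in the next is due to Chia and El Gamal \cite{chia}. Conceding an inner layer to Eve follows \cite{ck78,gcp,bunin}.

\item Choudhuri, Kim and Mitra \cite{ckm} send a Wyner--Ziv description of a causally known state in order to estimate it, without secrecy. The expression (\ref{eq:c1}) and the use of past states and future outputs as auxiliary variables appear there. Our converse adds that these variables, enlarged by the key and the local randomness, also control the secrecy rate.

\item Bassi, Piantanida and Shamai \cite{bassi} generate keys from layered descriptions of generalized feedback, a model that includes strictly causal CSI. Theirs is the closest coding scheme we know. When $\psi=0$ in Corollary~\ref{cor:stuck}, Alice knows $Y$, and the formula parallels the feedback capacity of Ahlswede and Cai \cite{ac}.

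\item The comparison with an ideal i.i.d.\ experiment is the method of Yassaee, Aref and Gohari \cite{yag}. Here we chain the hashes across blocks so that they can be imposed causally.

\item For degraded models where the state is only a source and does not act on the channel, capacity results were known \cite{prab,kdw}. Uncoded transmission is known to beat separation in other secrecy problems \cite{yu}. The suboptimality of Marton's bound \cite{marton} is a recent result in the spirit of Theorems~\ref{th:mc} and~\ref{th:nc}; our examples do not use it.
\end{itemize}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{th:cap} determines the secrecy capacity, and for $C_0>0$ the whole message-key region, of less noisy WCs with causal CSI at Alice. States seen by Bob or Eve are covered by including them in $Y$ or $Z$, provided the resulting channel is less noisy.

We have not found a single-letter formula for an arbitrary WC. Theorem~\ref{th:mc} rules out Theorem~\ref{th:main}, the region of \cite{bunin}, and each of their finite-letter extensions, but it does not rule out a formula of another kind. Such a formula would have to account for uncoded transmission of past states. The non-causal capacity of degraded WCs also remains open, and by Theorem~\ref{th:nc} it will require a better inner bound.

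\appendices

\section{Proof of Lemma \ref{lem:steer}}\label{app:steer}

We use the leftover hash lemma in the following form (cf.\ \cite[Corollary 17.5]{ckbook}). Let $(\mathbf D,\mathbf E)$ be i.i.d.\ and let $\ell=\lfloor n[H(D|E)-\delta/5]^+\rfloor$. Then there is a map $\phi$ into $\{0,1\}^\ell$ such that $\phi(\mathbf D)$ is uniform and independent of $\mathbf E$, up to an exponentially small distance.

Apply this to the four pairs
\[
(D_k,E_k)=(U_0,\text{constant}),\quad(U_1,U_0),\quad(T_0,USX),\quad(T_1,T_0USX),
\]
obtaining maps $\phi_k$ of lengths $\ell_k$, $k=1,\dots,4$. For large $n$, $\ell_1+\ell_3\ge m_0$ and $\sum_k\ell_k\ge m$. Let $\beta$ be the first $m$ bits of $(\phi_1,\phi_3,\phi_2,\phi_4)$. Its first $m_0$ bits depend only on $\mathbf w$.

The procedure pads $C$ with fresh uniform bits to form $(c_1,c_3,c_2,c_4)$. In step $k$ it draws $\mathbf D_k$ from its i.i.d.\ conditional law given $\mathbf E_k$, further conditioned on $\phi_k(\mathbf D_k)=c_k$. If this event has probability zero, it draws arbitrarily. Steps 1 and 2 precede the block, and steps 3 and 4 follow it. During the block each input is drawn from $p(x|u,s)$ at the current letters of $\mathbf U$ and $\mathbf S$. The procedure is therefore causal.

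The i.i.d.\ law is generated by the same steps, except that $c_k$ is drawn from the conditional law of $\phi_k(\mathbf D_k)$ given $\mathbf E_k$ instead of uniformly. The distance between the two laws is thus at most the sum of the four hashing errors. Appending the channel outputs does not increase it.\qedbox

\section{Proof of Lemma \ref{lem:mc}}\label{app:mc}

The slot sequence $Q$ is a function of each of $S^k$, $Y^k$ and $Z^k$. Hence $L$ is the average of the same expression $L_Q$ computed given $Q$. Fix $Q$, with $a$ source slots. Let $G$ denote the $a$ pairs and $X$ the $k-a$ inputs in channel slots. Bob sees $XG_Y$, and Eve sees $X_ZG_Z$, where the subscripts denote the observed parts. All entropies are conditioned on the selection and erasure patterns.

Let $A$ be any variable such that $AXG$ is independent of these patterns. Identity (\ref{eq:sum}) writes $H(G_Y|A)-H(G_Z|A)$ as a sum of $a$ terms of the form
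\[
\tfrac12H(G_{i1}|A_i)+\tfrac12H(G_{i2}|A_i)-\tfrac12H(G_{i1}G_{i2}|A_i)=\tfrac12I(G_{i1};G_{i2}|A_i).
\]
Therefore
\begin{equation}\label{eq:a1}
0\le H(G_Y|A)-H(G_Z|A)\le a/2 .
\end{equation}
Each input and each pair is unerased with probability $1/2$, so the chain rule gives
\begin{equation}\label{eq:a2}
H(X_Z|A)\ge\tfrac12H(X|A),\qquad H(G_Z|A)\ge\tfrac12H(G|A).
\end{equation}
By (\ref{eq:a1}) with $XA$ in place of $A$, we have $H(XG_Y|A)\ge H(X_ZG_Z|A)$. No assumption on the law of $XG$ has been used, so the WC is more capable.

Apply the last inequality with $A=WV$, and use $H(XG_Y)\le k$ and $H(G)=2a$. This gives $L_Q\le k/2-a+\Gamma$, where
\[
\Gamma=\tfrac12H(XG_Y|W)+\tfrac12H(G|W)-H(X_ZG_Z|W).
\]
By (\ref{eq:a2}),
\[
H(X_ZG_Z|W)\ge H(G_Z|W)+\tfrac12H(X|G_ZW)\ge\tfrac12H(XG_Z|W)+\tfrac14H(G|W).
\]
Together with (\ref{eq:a1}), this yields
\[
\Gamma\le\tfrac12\bigl[H(G_Y|XW)-H(G_Z|XW)\bigr]+\tfrac14H(G|W)\le\tfrac34a .
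\]
Thus $L_Q\le k/2-a/4$, and the mean of this bound is $7k/16$.

If $a=k$, there is no $X$, and (\ref{eq:a2}) gives $\Gamma\le\frac12H(G_Y|W)\le k/2$. Then $L_Q\le0$, which improves the bound by $k/4$. This case has probability $4^{-k}$, and the lemma follows.\qedbox

\section{Proof of Lemma \ref{lem:nc}}\label{app:nc}

It suffices to prove the inequality conditionally on each value of $V$. Let $p$ be the conditional law of $XS$, and put
\[
\xi=-\log p(X),\qquad\nu=-\log p(S|X),\qquad\zeta=-\log p(S)\ \le\xi+\nu .
\]
Two distinct points $(x,s)$ and $(x',s')$ give the same $Y'$ with probability $1/q$ if $x=x'$, and with probability $1/q^2$ otherwise. Jensen's inequality over $\lambda\mu$ gives
\begin{equation}\label{eq:a3}
H(Y'|\lambda\mu)\ge-\Ex\log\bigl(p(X,S)+p(X)/q+q^{-2}\bigr)\ge\Ex\min\{\xi+\nu,\ \xi+1,\ 2\}-\log3 .
\end{equation}

Next let $D$ have law $p_D$, and let $\phi$ take $q^k$ values. Let $r$ be the equal mixture of the law of $\phi(D)$ and the uniform law. Then
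\[
H(\phi(D))\le-\Ex\log r(\phi(D))\le\Ex\min\{-\log p_D(D),\,k\}+\log2 ,
\]
so $H(D|\phi(D))\ge\Ex[-\log p_D(D)-k]^+-\log2$. Apply this to $S$ with $k=2$, and to $S$ given $X$ with $k=1$. We obtain
\begin{equation}\label{eq:a4}
\Delta\ge\Ex[\zeta-2]^++\Ex[\nu-1]^+-\log4 .
\end{equation}

Finally, checking each of the three values of the minimum shows that
\[
\zeta-\min\{\xi+\nu,\ \xi+1,\ 2\}\le[\zeta-2]^++[\nu-1]^+ .
\]
Take expectations and use (\ref{eq:a3}), (\ref{eq:a4}) and $\Ex\zeta=H(S)$.\qedbox

\begin{thebibliography}{99}

\bibitem{wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, pp. 1355--1387, 1975.

\bibitem{ck78} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, pp. 339--348, 1978.

\bibitem{chen} Y. Chen and A. J. H. Vinck, ``Wiretap channel with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 1, pp. 395--402, 2008.

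\bibitem{khisti} A. Khisti, S. Diggavi and G. Wornell, ``Secret-key agreement with channel state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 6, no. 3, pp. 672--681, 2011.

\bibitem{prab} V. M. Prabhakaran, K. Eswaran and K. Ramchandran, ``Secrecy via sources and channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11, pp. 6747--6765, 2012.

\bibitem{gcp} Z. Goldfeld, P. Cuff and H. H. Permuter, ``Wiretap channels with random states non-causally available at the encoder,'' arXiv:1608.00743.

\bibitem{bunin} A. Bunin, Z. Goldfeld, H. H. Permuter, S. Shamai, P. Cuff and P. Piantanida, ``Key and message semantic-security over state-dependent channels,'' arXiv:1708.04283.

\bibitem{chia} Y.-K. Chia and A. El Gamal, ``Wiretap channel with causal state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 5, pp. 2838--2849, 2012.

\bibitem{fujita} H. Fujita, ``On the secrecy capacity of wiretap channels with side information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 11, no. 11, pp. 2441--2452, 2016.

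\bibitem{hs1} T. S. Han and M. Sasaki, ``Wiretap channels with causal state information: strong secrecy,'' arXiv:1708.00422.

\bibitem{hs2} T. S. Han and M. Sasaki, ``Wiretap channels with causal and non-causal state information: revisited,'' arXiv:2001.03482.

\bibitem{shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol. 2, no. 4, pp. 289--293, 1958.

\bibitem{gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{ckbook} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{ckm} C. Choudhuri, Y.-H. Kim and U. Mitra, ``Causal state communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 6, 2013.

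\bibitem{bassi} G. Bassi, P. Piantanida and S. Shamai, ``The wiretap channel with generalized feedback: secure communication and key generation,'' arXiv:1507.07091.

\bibitem{ac} R. Ahlswede and N. Cai, ``Transmission, identification and common randomness capacities for wire-tape channels with secure feedback from the decoder,'' in \emph{General Theory of Information Transfer and Combinatorics}, LNCS 4123, Springer, 2006.

\bibitem{yag} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.

\bibitem{kdw} A. Khisti, S. Diggavi and G. Wornell, ``Secret-key generation using correlated sources and channels,'' arXiv:0906.1835.

\bibitem{yu} L. Yu, H. Li and W. Li, ``Source-channel secrecy for Shannon cipher system,'' arXiv:1601.04396.

\bibitem{marton} M. Huang, Y. Liu and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.

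\end{thebibliography}
\end{document}
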